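\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Rings and Broken Symmetry]{Rings and Broken Symmetry in Nonlocal Shape Optimization with Strong Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sets of given volume that minimize an interaction energy with attraction $|x|^q$ and a Riesz repulsion weaker than the Newtonian one. Burchard, Choksi and Topaloglu predicted that minimizers are rings when $q$ is large. We prove that minimizing sets exist above a mass that tends to zero as $q\to\infty$. For an interval of masses, the unique minimizer for large $q$ is an exact ring. If the repulsion is close to Newtonian, this holds for every mass below the volume of the ball of unit diameter. For weak repulsion and small mass the prediction fails, already in three dimensions: minimizers exist and none is radial. As a by-product, Szeg\H{o}'s isodiametric inequality for capacity extends below the Newtonian exponent in every dimension $d\geq3$, but is false for logarithmic capacity in $\R^3$. The proofs combine optimal transport on the sphere with duality for Riesz energies.
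\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{P}\tag{\bf P}
\begin{gathered}
\text{Minimize}\qquad \E(\Omega):=\int_\Omega\int_\Omega K(x-y)\,dx\,dy\\
\text{among measurable }\Omega\subset\R^d\text{ with }|\Omega|=m,
\end{gathered}
\end{equation}
for the kernels
\begin{equation}\label{kernel}
K(x)=\frac{|x|^q}{q}-\frac{|x|^p}{p},\qquad d\geq3,\quad 2-d<p<0,\quad q\geq2 .
\end{equation}
Sets are identified up to null sets. Burchard, Choksi and Topaloglu \cite{BCT} introduced \eqref{P} and studied it for $q=2$, where they found that solutions can fail to exist. All the solutions they obtained are balls. Their paper ends by asking whether other shapes occur, and by predicting rings for large $q$. By a \emph{ring} we mean a translate of $\{r<|x|<R\}$ with $0<r<R$.

Three standard tools are missing in this regime. The energy is not convex when $q>4$. The repulsive kernel is less singular than the Newtonian one, so it has no maximum principle. Finally, attraction does not dominate: as $q\to\infty$ it only imposes $\diam\Omega\leq1$, and the repulsion selects the shape. By the isodiametric inequality there is a choice to be made exactly when $m$ is less than
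\[
m_\infty:=2^{-d}\omega_d ,
\]
where $\omega_d$ is the volume of the unit ball. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ be given by \eqref{kernel}.
\begin{itemize}
\item[(i)] There are $C$ and $q_0$, depending only on $d$ and $p$, such that \eqref{P} has a solution whenever
\[
q\geq q_0\qquad\text{and}\qquad m\geq C\Big(\frac{\log q}{q}\Big)^{d/(2-p)} .
\]
\item[(ii)] There is $m_1=m_1(d,p)<m_\infty$ such that for each $m\in(m_1,m_\infty)$ and all sufficiently large $q$, the solution of \eqref{P} is unique up to translation and is a ring. Moreover, there is $p_1=p_1(d)>2-d$ such that one may take $m_1=0$ for all $p\in(2-d,p_1)$.
\item[(iii)] Suppose that $d=3$ and $p\geq-0.06$, or that $d\geq4$ and $p>3-d$. Then for each sufficiently small $m$ and all sufficiently large $q$, the problem \eqref{P} has solutions, and none is radial about any point.
\end{itemize}
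\end{theorem}

In every dimension $d\geq3$, then, the prediction is correct for all $m<m_\infty$ at one end of the range of $p$, and incorrect for small $m$ at the other end. We do not locate the transition. The numbers $m_1$ and $p_1$ come from compactness arguments and are not explicit.

Vanishing mass leads to a problem of potential theory. The Riesz $\lambda$-capacity of a compact set is a decreasing function of the least value of $\iint|x-y|^{-\lambda}d\mu\,d\mu$ over probability measures on the set. For logarithmic capacity the kernel is $-\log|x-y|$.

\begin{corollary}\label{cor}
For $d\geq3$ and $-p_1(d)<\lambda<d-2$, the ball maximizes Riesz $\lambda$-capacity among compact subsets of $\R^d$ of given diameter. In $\R^3$ it does not do so for $0<\lambda\leq0.06$, and it does not maximize logarithmic capacity.
\end{corollary}

Section~\ref{sec:scaling} fixes a normalization and a dual form of the repulsive energy. In Section~\ref{sec:relax} we prove part (i) by showing that the potential of a relaxed minimizer has no flat spot. Section~\ref{sec:infty} treats the limit $q=\infty$ and contains the two main estimates. One is a stability inequality for the attraction, uniform in $q$, which we obtain from H\"older's inequality and a transport plan on the sphere. The other is a lower bound for the repulsion that is uniform in the thickness of the ring. That section also shows that certain bodies of constant width beat the ball. In Section~\ref{sec:large} we return to finite $q$ and prove parts (ii) and (iii).

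\section{Related Problems and Earlier Results}

Most work on \eqref{P} concerns either a convex energy or a large mass. For $q=2$ and $p=2-d$, a solution exists exactly when $m\geq\omega_d$, and it is a ball \cite{BCT}. Luo and Wei \cite{LW} found the corresponding threshold for $q=2$ and $p<2-d$. Lopes \cite{Lo} used convexity to prove that relaxed minimizers are unique and radial for $2\leq q\leq4$. Frank and Lieb proved a liquid--solid transition for Coulomb repulsion \cite{FL1}, and optimality of balls for large $m$ when $q>0$ and $p>1-d$ \cite{FL2}. The stability of balls is analyzed in \cite{BoCT}. From \cite{FL1} we take the idea of proving existence by excluding flat spots, and from \cite{FL2} that of comparing the deficits of the two energies. In \cite{FL2} the large mass decides this comparison. Here the two deficits have the same size, and their constants matter.

Other shapes are known mainly for measures or for non-singular repulsion. Frank and Matzke \cite{FM} identify spheres as minimizing measures in part of the convex range. Damelin and Shu \cite{DS} analyze a one-dimensional model for annular supports. For $p\geq2$, minimizing measures can sit on the vertices of a simplex \cite{LM}, and Carazzato, Pratelli and Topaloglu \cite{CPT} construct minimizing sets of small mass for such weak repulsions. Shu \cite{Sh} proves symmetry breaking for a class of specially designed kernels.

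The work closest to ours is that of Burchard, Choksi and Hess-Childs \cite{BCH}. For probability measures they identify the limit $q\to\infty$ with the \emph{isodiametric capacity problem}
\[
\begin{cases}
\text{Maximize the Riesz $\lambda$-capacity}\\
\text{among compact }G\subset\R^d\text{ with }\diam G\leq1 .
\end{cases}
\]
They also show that, for fixed $\lambda$, balls are not optimal in sufficiently high dimension. Balls are optimal for $\lambda=d-2$ by a theorem of Szeg\H{o} \cite{Sz,PS}. Clark and Laugesen survey the problem in \cite{CL1} and treat more singular kernels in \cite{CL2}. We use Szeg\H{o}'s method of parallel surfaces, together with expansions for nearly spherical sets in the manner of Fuglede \cite{Fu}.

\section{Scaling and Duality}\label{sec:scaling}

Throughout, $\lambda=-p$ and $n=d-1$. We write $B_r$ for the ball of radius $r$ about the origin, $B=B_1$ and $\Sp=\partial B$, and $\sigma$ is the uniform probability measure on $\Sp$. Set
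\[
I(f,g)=\iint\frac{f(x)g(y)}{|x-y|^{\lambda}}\,dx\,dy,\qquad
A_q(f,g)=\iint\Big(\frac{|x-y|}2\Big)^qf(x)g(y)\,dx\,dy .
\]
We abbreviate $I(f)=I(f,f)$ and $A_q(f)=A_q(f,f)$, and use the same notation for sets and measures. A dilation by the factor $2$ turns $\E$ into a multiple of
\begin{equation}\label{scaled}
I+\kappa A_q,\qquad \kappa=\lambda2^{-\lambda}/q,
\end{equation}
and turns the mass into $M=2^dm$. We use this normalization everywhere below except in Section~\ref{sec:relax}. Masses $m<m_\infty$ are parametrized by $a\in(0,1)$ through
\[
M=\omega_d(1-a^d)=|\Sigma_a|,\qquad \Sigma_a:=B\setminus B_a .
\]
Note that $1-a\leq M/\omega_d$. Let $\nu_a$ be the uniform probability measure on $\Sigma_a$, where $\Sigma_0=B$ and $\nu_1=\sigma$. The potential of the ring is denoted by
\[
U_a(x)=\big(|\cdot|^{-\lambda}*\chi_{\Sigma_a}\big)(x)=F(|x|).
\]

\begin{lemma}\label{lem:F}
Let $0<\lambda\leq d-2$.
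\begin{itemize}
\item[(a)] The function $s^nF'(s)$ is nonincreasing, and $|F'(s)|\leq C_dM(1+s)^{-\lambda-1}$. If $\lambda<d-2$, then $U_a\in C^2(\R^d)$ and $F'<0$ on $(0,\infty)$.
\item[(b)] If $\lambda=d-2$, then $F'(s)=-(d-2)|\Sp|\,y(s)s^{-n}$, where $y(s)=\frac1d\big(\min(s,1)^d-a^d\big)_+$.
\item[(c)] Let $\lambda_k\to d-2$ and $a_k\to a\in[0,1]$. At each $s\neq1$, the functions $F_k'/M_k$ converge to the radial derivative of the Newtonian potential of $\nu_a$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel is superharmonic. For $\lambda<d-2$ it is strictly so, and its second derivatives are locally integrable. This gives (a) except for the bound. The bound is clear for $s\geq2$, and follows by monotonicity for $\frac14\leq s\leq2$. For $s\leq\frac14$, estimate $\int_{\Sigma_a}|x-y|^{-\lambda-1}dy$ by $CM$ if $a\geq\frac12$, and by $C$ if $a<\frac12$. Part (b) is Newton's theorem. Part (c) follows from the uniform local integrability of $|x|^{-\lambda_k-1}$ if $a<1$, and from the weak convergence $\nu_{a_k}\to\sigma$ if $a=1$.
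\end{proof}

For a bounded set $G$ let
\[
e_a(G)=\inf\Big\{I(\rho):0\leq\rho\leq\chi_G,\ \int\rho=M\Big\}.
\]
The Fourier transform of $|x|^{-\lambda}$ is a positive multiple of $|\xi|^{\lambda-d}$. Let $\|\cdot\|_*$ be the norm of $\dot H^{(d-\lambda)/2}$, normalized so that $\||\cdot|^{-\lambda}*f\|_*^2=I(f)$. Then $I(\rho)\geq2\int U\rho-\|U\|_*^2$ for every $U$ in this space. Hence
\begin{equation}\label{dual}
e_a(G)\ \geq\ \D_a(G,U):=2F(a)M-2\int_G\big(F(a)-U\big)_+\,dx-\|U\|_*^2 .
\end{equation}
Since $F$ is nonincreasing, $\D_a(B,U_a)=I(\Sigma_a)$. Thus $e_a(B)=I(\Sigma_a)$. By strict convexity of $I$, the only density that attains $e_a(B)$ is $\chi_{\Sigma_a}$.

\section{The Relaxed Problem}\label{sec:relax}

In this section we use the original variables, and constants depend only on $d$ and $p$. The relaxation of \eqref{P} is
\begin{equation}\label{RP}\tag{\bf RP}
\text{Minimize}\quad\iint K(x-y)\rho(x)\rho(y)\,dx\,dy\quad\text{subject to}\quad0\leq\rho\leq1,\ \int\rho=m .
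\end{equation}
We quote the following facts from \cite[Section 4]{BCT}. Problem \eqref{RP} has a solution, and a set solves \eqref{P} if and only if its characteristic function solves \eqref{RP}. Each solution $\rho$ of \eqref{RP} has compact support, and for some constant $\Lambda$ the potential $\varphi=K*\rho$ satisfies
\begin{equation}\label{EL}
\varphi\leq\Lambda\ \text{ on }\supp\rho,\qquad\varphi\geq\Lambda\ \text{ a.e. on }\{\rho<1\}.
\end{equation}
Since $p>2-d$, we have $\varphi\in C^2(\R^d)$. Put
\[
d\mu=\frac{\rho}{m}\,dx,\qquad r=m^{1/d},\qquad T_s(x)=\int|x-y|^s\,d\mu(y).
\]
Then $\varphi/m=T_q/q+T_p/\lambda$. The constraint $\rho\leq1$ gives
\begin{equation}\label{neg}
T_{-s}\leq C_s\,r^{-s}\qquad(0<s<d).
\end{equation}

\begin{lemma}\label{lem:diam}
The set $\{\varphi\leq\Lambda\}$ has diameter at most $C\max(1,r)$.
\end{lemma}

\begin{proof}
Let $l=\max\big(1,2(m/\omega_d)^{1/d}\big)$. Comparison with a constant density on a ball of diameter $l$ gives $\int T_q\,d\mu\leq l^q+Cq\leq(Cl)^q$. The function $T_q^{1/q}$ is $1$-Lipschitz, so it is at most $Cl$ on some ball of radius $l$. At least half of this ball lies in $\{\rho<1\}$, and the mean of $T_p$ over the ball is at most $Cl^p\leq C$. By \eqref{EL}, $\Lambda/m\leq(Cl)^q/q+C$. Therefore $T_q^{1/q}\leq Cl$ on $\{\varphi\leq\Lambda\}$. Finally, $|x-x'|\leq T_q^{1/q}(x)+T_q^{1/q}(x')$.
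\end{proof}

\begin{proposition}[\textbf{No flat spots}]\label{prop:flat}
If $q\geq q_0$ and $m\geq C(\log q/q)^{d/(2-p)}$, then $|\{\varphi=\Lambda\}|=0$ for every solution $\rho$ of \eqref{RP}. In particular $\rho=\chi_{\{\varphi<\Lambda\}}$.
\end{proposition}

\begin{proof}
Suppose that the level set has positive measure. Then $\nabla\varphi$ and $\Delta\varphi$ both vanish at one of its points, which we take to be the origin. With $T_s=T_s(0)$, this means
\begin{equation}\label{flat}
\int y|y|^{p-2}d\mu=\int y|y|^{q-2}d\mu,\qquad(p+d-2)T_{p-2}=(q+d-2)T_{q-2}.
\end{equation}
Let $y_0$ be a point of $\supp\rho$ of largest norm, and put $D=|y_0|$ and $\tau=D/r$. We estimate the second moment about $y_0$ of the probability measure $dw=|y|^{p-2}d\mu/T_{p-2}$ in two ways.

By \eqref{flat}, $|\int y\,dw|\leq DT_{q-2}/T_{p-2}\leq dD/q$. By \eqref{neg} and $T_p\geq D^p$,
\[
\int|y|^2dw=T_p/T_{p-2}\geq cD^2\tau^{p-2}.
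\]
Hence
\begin{equation}\label{lower}
\int|y-y_0|^2dw\geq D^2\big(1+c\,\tau^{p-2}-2d/q\big).
\end{equation}

Next, \eqref{flat} gives $T_p\leq D^2T_{p-2}\leq CqD^q$. Since $\varphi(y_0)\leq\varphi(0)$, we obtain
\[
T_q(y_0)\leq T_q+qT_p/\lambda\leq Cq^2D^q .
\]
Fix $t>1$ with $t(2-p)<d$, and let $t'$ be its conjugate exponent. By \eqref{neg} and $T_{p-2}\geq D^{p-2}$, the density of $w$ has norm at most $C\tau^{2-p}$ in $L^t(\mu)$. For $q\geq2t'$, the inequalities of Jensen and H\"older give
\begin{equation}\label{upper}
\int|y-y_0|^2dw\leq\Big(\int|y-y_0|^{q/t'}dw\Big)^{2t'/q}\leq D^2\big(Cq^2\tau^{(2-p)t'}\big)^{2/q}.
\end{equation}

If $\tau\leq q$, then \eqref{lower} and \eqref{upper} yield $\tau^{p-2}\leq C\log q/q$. The same bound is trivial if $\tau>q$. Lemma~\ref{lem:diam} now gives
\[
r\leq C\max(1,r)(\log q/q)^{1/(2-p)}.
\]
For large $q$ this forces $r<1$, and then it contradicts the lower bound on $m$.
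\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(i)}]
By Proposition~\ref{prop:flat}, any solution of \eqref{RP} is the characteristic function of a set. This set solves \eqref{P}.
\end{proof}

\section{The Case of $q=\infty$}\label{sec:infty}

In the limit, \eqref{scaled} becomes the minimization of $I$ among densities whose support has diameter at most $2$. To return to finite $q$ we shall need a stability estimate as well as the minimizer.

For a continuous function $u>-1$ on $\Sp$, let
\[
G_u=\{s\theta:\theta\in\Sp,\ 0\leq s\leq1+u(\theta)\}.
\]
Write $\|u\|$ for the norm in $L^2(\sigma)$, $\bar u$ for the mean, and $u_\ell$ for the component of degree $\ell$ in spherical harmonics. Put
\[
L_\ell=\ell(\ell+d-2),\qquad\|u\|_N^2=\sum_{\ell\geq1}\min(L_\ell,N)\|u_\ell\|^2\qquad(N\geq2d=L_2).
\]
We call $u$ \emph{$N$-admissible} if
\begin{equation}\label{adm}
\bar u\leq0,\qquad\|u\|_N^2\leq\frac94\,|\bar u|,\qquad\|u\|^2\leq\frac6{5d}\,|\bar u| .
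\end{equation}

\begin{proposition}[\textbf{Optimality and stability of rings}]\label{prop:ring}
For $0<\lambda<d-2$ there is $a_1\in(0,1]$ such that the following hold for each $a\in(0,a_1)$.
\begin{itemize}
\item[(G)] If $0\leq\rho\leq1$, $\int\rho=M$, $\diam\supp\rho\leq2$ and $I(\rho)\leq I(\Sigma_a)$, then $\rho$ is a translate of $\chi_{\Sigma_a}$.
\item[(S)] There are $N,\varepsilon,c>0$ such that $e_{a'}(G_u)\geq I(\Sigma_{a'})+c|\bar u|$ whenever $|a'-a|\leq\varepsilon$, $\|u\|_\infty\leq\varepsilon$ and $u$ is $N$-admissible.
\end{itemize}
If $\lambda$ is sufficiently close to $d-2$, one may take $a_1=1$.
\end{proposition}

The next three subsections prove this proposition.

\subsection{A transport inequality for the attraction}

The following lemma is the source of \eqref{adm}. It requires no bound on $q\|u\|_\infty$.

\begin{lemma}\label{lem:transport}
For each $N\geq2d$ there is $\varepsilon>0$ with the following property. Let $\|u\|_\infty\leq\varepsilon$, and let $G_u$ have its barycenter at the origin. If $A_q(G_u)\leq A_q(B)$ for some $q\geq1/\varepsilon$, or if $\diam G_u\leq2$, then $u$ is $N$-admissible.
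\end{lemma}

\begin{proof}
Let $g>0$ be a continuous probability density on $\Sp$. Let $(\theta,\vartheta)$ be a random pair with marginals $\sigma$ and $g\sigma$, and let $s$ be independent of it with density $d\,s^{n}$ on $(0,1)$. Set
\[
x=s\theta,\qquad\tilde x=s(1+u(\vartheta))\vartheta,\qquad w=(1+u(\vartheta))^d/g(\vartheta),
\]
and let $(y,\tilde y,w')$ be an independent copy of $(x,\tilde x,w)$. In polar coordinates one finds
\[
\frac{A_q(G_u)}{A_q(B)}=\frac{\Ex\big[|\tilde x-\tilde y|^qww'\big]}{\Ex|x-y|^q}.
\]
By H\"older's inequality,
\[
\Ex\big[(\tilde x-\tilde y)\cdot(x-y)|x-y|^{q-2}\big]\leq\Ex\big[|\tilde x-\tilde y|^qww'\big]^{\frac1q}\;\Ex\big[|x-y|^q(ww')^{-\frac1{q-1}}\big]^{1-\frac1q}.
\]
The mean of $(x-y)|x-y|^{q-2}$ over $y$ is $\theta$ times a function of $s$. By the symmetry between the two copies, the left side therefore equals $\Ex|x-y|^q\cdot\Ex[(1+u(\vartheta))\,\vartheta\cdot\theta]$. On the right we use
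\[
2(ww')^{-\frac1{q-1}}\leq w^{-\frac2{q-1}}+(w')^{-\frac2{q-1}},
\]
and the fact that the mean of $|x-y|^q$ over $y$ depends only on $s$. This gives
\begin{equation}\label{holder}
\Big(\frac{A_q(G_u)}{A_q(B)}\Big)^{\frac1q}\geq\Ex\big[(1+u(\vartheta))\,\vartheta\cdot\theta\big]\;\Ex\big[w^{-\frac2{q-1}}\big]^{-1+\frac1q}.
\end{equation}

Choose $g=1+\sum_{\ell\geq1}\min(L_\ell,N)u_\ell$. It differs from $1+Nu$ in finitely many harmonics, so $\|g-1\|_\infty\leq C_N\varepsilon$. Take the coupling that is optimal for the squared geodesic distance. The Benamou--Brenier formula \cite{BB}, applied to the path $1+t(g-1)$ as in \cite{Pe}, gives
\[
2\,\Ex[1-\vartheta\cdot\theta]\leq W_2(\sigma,g\sigma)^2\leq\frac1{\min g}\sum_{\ell\geq1}\frac{\|g_\ell\|^2}{L_\ell}\leq\frac{\|u\|_N^2}{\min g}.
\]
Also $\Ex\,u(\vartheta)=\bar u+\|u\|_N^2$. Hence the first factor on the right of \eqref{holder} is at least $1+\bar u+(\frac12-C_N\varepsilon)\|u\|_N^2$. Next, $\Ex\log w=d\,\bar u+O_N(\|u\|^2)$ and $\Ex(\log w)^2=O_N(\|u\|^2)$. So the second factor is $1+O_N\big((|\bar u|+\|u\|^2)/q\big)$.

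Under the first hypothesis the left side of \eqref{holder} is at most $1$. Under the second, so is its limit as $q\to\infty$. Since $\|u\|^2\leq\bar u^2+\|u\|_N^2$, in both cases
\[
\bar u+\tfrac12\|u\|_N^2\leq C_N\varepsilon\big(|\bar u|+\|u\|_N^2\big).
\]
For small $\varepsilon$ this implies the first two conditions in \eqref{adm}. The barycenter condition $\int(1+u)^{d+1}\theta\,d\sigma=0$ gives $\|u_1\|\leq C\|u\|^2$. Therefore
\[
\|u\|^2\leq\bar u^2+\|u_1\|^2+\frac{\|u\|_N^2}{2d}\leq\Big(\varepsilon+\frac9{8d}\Big)|\bar u|+C\varepsilon^2\|u\|^2,
\]
and the third condition follows.
\end{proof}

\subsection{Rings for large mass}

For a thick ring, its own potential is a good enough test function.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ring} for small $a$}]
For $a=0$, the function $-\Delta U_0=c\,|\cdot|^{-\lambda-2}*\chi_B$ is radially decreasing. Hence $-F'(s)/s$ is decreasing, and $F(0)-F(1)\geq\frac12|F'(1)|$. Since $U_a\to U_0$ in $C^2$ as $a\to0$, the number $h=F(a)-F(1)$ satisfies $|F'(1)|\leq(2+o(1))h$. For $2d$-admissible $u$, Taylor's formula gives
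\begin{align*}
\D_a(G_u,U_a)-I(\Sigma_a)&=-2|\Sp|\int\!\!\int_1^{1+u}\big(F(a)-F(s)\big)s^n\,ds\,d\sigma\\
&\geq2|\Sp|h\Big(|\bar u|-\Big(\frac{d+1}2+o(1)\Big)\|u\|^2\Big)
\end{align*}
as $a+\|u\|_\infty\to0$. Since $\frac{d+1}2\cdot\frac6{5d}\leq\frac45$, this proves (S), with a constant $c$ and a bound on $\|u\|_\infty$ that are uniform for small $a$.

For (G), let $G$ be the convex hull of $\supp\rho$, translated to have barycenter $0$. Then $\diam G\leq2$ and $|G|\geq\omega_d(1-a^d)$. By Blaschke's selection theorem and the equality case of the isodiametric inequality, $G=G_u$ with $\|u\|_\infty\to0$ as $a\to0$. Lemma~\ref{lem:transport} and (S) give $I(\rho)\geq I(\Sigma_a)+c|\bar u|$. Thus $\bar u=0$, and $u=0$ by \eqref{adm}. So $\rho$ attains $e_a(B)$, and $\rho=\chi_{\Sigma_a}$.
\end{proof}

\subsection{Rings for every mass near the Newtonian exponent}

For a thin ring the test function must follow $\partial G_u$. Parallel surfaces would require more than one derivative of $u$, because the order of $\|\cdot\|_*$ exceeds one. We therefore smooth the level surfaces as they move away from the boundary.

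\begin{lemma}\label{lem:local}
There are $\lambda_1<d-2$ and $N,\varepsilon,c>0$, depending only on $d$, with the following property. Let $\lambda_1<\lambda<d-2$ and $a\in(0,1)$. Let $u$ be $N$-admissible, with $\|u\|_{W^{1,\infty}}\leq\varepsilon$ and $\|\nabla u\|^2\leq3n|\bar u|$. Then there is a function $U$, constant on $\partial G_u$ and with $|\nabla U|\leq C_d$, such that
\[
\D_a(G_u,U)\geq I(\Sigma_a)+cM^2|\bar u| .
\]
\end{lemma}

\begin{proof}
The hypotheses give $\|u\|_{H^1}^2\leq C|\bar u|$. Put $\gamma=(d-2-\lambda)/2$ and assume $\gamma\leq\frac18$. We shall choose a small $\eta>0$ first, then $N$ and $\varepsilon$, and finally $\lambda_1$. No constant depends on $a$.

\smallskip
\emph{Step 1. The test function.} Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $[2\eta,1/\eta]$ and supported in $[\eta,2/\eta]$, with $|\zeta'(s)|\leq C/s$. Using the heat semigroup of $\Sp$, define
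\[
v(s,\cdot)=\zeta(s)\,e^{\eta^2(s-1)^2\Delta}u,\qquad\xi(s\theta)=v(s,\theta)\,\theta,\qquad\Phi=\mathrm{id}+\xi .
\]
The standard bound $\|\nabla e^{t\Delta}u\|_\infty+\sqrt t\,\|\Delta e^{t\Delta}u\|_\infty\leq C\|\nabla u\|_\infty$ gives $\|D\xi\|_\infty\leq C_\eta\varepsilon\leq\frac12$. So $\Phi$ is bi-Lipschitz and maps $\bar B$ onto $G_u$. We take $U=U_a\circ\Phi^{-1}$.

Expansion in spherical harmonics shows that, on the sphere of radius $s$,
\begin{equation}\label{slices}
\|\xi(s\,\cdot)\|+\|D\xi(s\,\cdot)\|+|s-1|\,\|D^2\xi(s\,\cdot)\|\leq C_\eta|\bar u|^{1/2}.
\end{equation}
Using the bound on $D\xi$ where $||x|-1|\leq2|z|$, and the bound on $D^2\xi$ elsewhere, we obtain
\begin{equation}\label{shift}
\int|D\xi(x+z)-D\xi(x)|^2dx\leq C_\eta|z|\,|\bar u| .
\end{equation}

\smallskip
\emph{Step 2. Splitting the norm.} Write $|z|^{-d-2\gamma}=k_1(z)+k_2(z)$ by means of a fixed smooth radial cutoff, with $k_1$ supported in $B$ and $k_2$ vanishing near $0$. For a vector field $Y$, put
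\[
Q(Y)=\iint|Y(x)-Y(y)|^2k_1(x-y)\,dx\,dy-2\iint Y(x)\cdot Y(y)\,k_2(x-y)\,dx\,dy .
\]
The quantity $\|U\|_*^2$ is a multiple of $\iint|\nabla U(x)-\nabla U(y)|^2|x-y|^{-d-2\gamma}dx\,dy$. Both $\int k_2$ and $\int(1-\cos z_1)|z|^{-d-2\gamma}dz$ equal $|\Sp|/(2\gamma)+O(1)$. Consequently
\begin{equation}\label{split}
\|U\|_*^2=c_\gamma\int|\nabla U|^2+c_\gamma'\,Q(\nabla U),\qquad c_\gamma\to\frac1{(d-2)|\Sp|},\quad c_\gamma'\to0\quad\text{as }\gamma\to0 .
\end{equation}

\smallskip
\emph{Step 3. The nonlocal term.} We claim that
\begin{equation}\label{Qbound}
|Q(\nabla U)-Q(\nabla U_a)|\leq C_\eta M^2|\bar u| .
\end{equation}
For $t\in[0,1]$ let $\Phi_t=\mathrm{id}+t\xi$ and $j_t=\det D\Phi_t$. Let $X=\nabla U_a$ and $X_t=(D\Phi_t)^{-T}X$. After a change of variables, the first integral in $Q(\nabla(U_a\circ\Phi_t^{-1}))$ becomes
\[
Q_1(t)=\iint|X_t(x)-X_t(y)|^2\,k_1(\Phi_tx-\Phi_ty)\,j_t(x)j_t(y)\,dx\,dy .
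\]
Put $\delta_X=|X(x)-X(y)|$, $\delta_\xi=|D\xi(x)-D\xi(y)|$, and
\[
\beta=|D\xi(x)|+|D\xi(y)|+\int_0^1|D\xi(x+\tau(y-x))|\,d\tau .
\]
Recall that $|X|\leq CM$. The $t$-derivatives of $X_t(x)-X_t(y)$ of orders $0$, $1$, $2$ are bounded, respectively, by constant multiples of
\[
\delta_X+M\delta_\xi,\qquad\beta\delta_X+M\delta_\xi,\qquad\beta^2\delta_X+M\beta\delta_\xi .
\]
The $i$-th derivative of the product of the remaining factors is at most $C\beta^i|x-y|^{-d-2\gamma}$, and vanishes for $|x-y|>2$. Therefore
\begin{equation}\label{Q1}
|Q_1''(t)|\leq C\iint_{|x-y|\leq2}\frac{\beta^2\delta_X^2+M^2\delta_\xi^2}{|x-y|^{d+2\gamma}}\,dx\,dy .
\end{equation}

Fix $z=y-x$ with $|z|\leq\eta/2$. Suppose that a point of the segment $[x,y]$ has norm $s\in[\eta,2/\eta]$. Then $\delta_X$ is at most the variation of $F'$ on $[s-|z|,s+|z|]$, plus $C_\eta M|z|$. By Lemma~\ref{lem:F}(a), $F'$ has total variation at most $C_\eta M$ on $[\eta/2,3/\eta]$. So the square of this bound for $\delta_X$ has integral at most $C_\eta M^2|z|$ in $s$. With \eqref{slices} we get
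\[
\int(\beta\delta_X)^2(x,x+z)\,dx\leq C_\eta M^2|z|\,|\bar u| .
\]
For $|z|\geq\eta/2$ the same estimate follows from $\delta_X\leq CM$. Inserting it and \eqref{shift} into \eqref{Q1} gives $|Q_1''|\leq C_\eta M^2|\bar u|$.

The derivative $Q_1'(0)$ is an absolutely convergent integral that is linear in $u$ and invariant under rotations of $u$. By averaging over rotations, it equals $\bar u$ times its value for $u\equiv1$. The estimates above bound that value by $C_\eta M^2$. Hence $|Q_1(1)-Q_1(0)|\leq C_\eta M^2|\bar u|$.

The second integral in $Q$ is treated in the same way. The kernel $k_2$ and its first two derivatives are bounded by $C(1+|z|)^{-d}$, so the second $t$-derivative is at most
\[
C\iint\big(|\xi(x)|+|D\xi(x)|\big)^2\frac{|X(x)|\,|X(y)|}{(1+|x-y|)^{d}}\,dx\,dy\leq C_\eta M^2|\bar u|,
\]
by \eqref{slices} and the decay in Lemma~\ref{lem:F}(a). This proves \eqref{Qbound}.

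\smallskip
\emph{Step 4. The local terms.} Let $\mathcal R$ denote any quantity bounded by
\[
\big(C\eta+C_\eta\varepsilon+C_\eta N^{-1/2}\big)M^2|\bar u|.
\]
With $\nabla v$ the gradient on $\Sp$, we have
\[
\int|\nabla U|^2=|\Sp|\int_0^\infty F'(s)^2\int\frac{(s+v)^n+(s+v)^{n-2}|\nabla v|^2}{1+\partial_sv}\,d\sigma\,ds .
\]
Up to cubic terms, which contribute $\mathcal R$, the fraction equals
\[
s^n+ns^{n-1}v+s^{n-2}\Big(\frac{n(n-1)}2v^2+|\nabla v|^2\Big)-s^n\partial_sv-ns^{n-1}v\,\partial_sv+s^n(\partial_sv)^2 .
\]
By Lemma~\ref{lem:F}(a), the integral of $F'^2(s^{n-1}+s^{n-2})$ is at most $CM^2$. Its part outside $[2\eta,1/\eta]$ is at most $C\eta M^2$. Since $\|\partial_sv\|\leq\eta\|\nabla u\|+|\zeta'|\,\|u\|$, the terms containing $v$ contribute only $\mathcal R$ outside that interval. Inside it,
\begin{gather*}
\int v\,d\sigma=\bar u,\qquad\int\partial_sv\,d\sigma=0,\qquad\|v\|\leq\|u\|,\qquad\|\partial_sv\|\leq\eta\|\nabla u\|,\\
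\|\nabla v\|^2\leq\|u\|_N^2+e^{-2N\eta^2(s-1)^2}\|\nabla u\|^2 .
\end{gather*}
It follows that
\begin{multline}\label{dir}
\int|\nabla U|^2-\int|\nabla U_a|^2\\
\leq|\Sp|\int_0^\infty F'^2\Big[ns^{n-1}\bar u+s^{n-2}\Big(\frac{n(n-1)}2\|u\|^2+\|u\|_N^2\Big)\Big]ds+\mathcal R .
\end{multline}

The layer-cake formula gives
\[
\int_{G_u}(F(a)-U)_+=\frac{|\Sp|}d\int_a^1|F'(s)|\int\big[(1+u)^d-(s+v)^d\big]\,d\sigma\,ds .
\]
Here $\int_a^1|F'|\leq CM^2$, and $0\leq\|u\|^2-\|v\|^2\leq2\eta^2\|\nabla u\|^2$ for $2\eta\leq s\leq1$. The range $s<2\eta$ occurs only when $a<2\eta$. In that case $M\geq c$, and the range contributes $\mathcal R$ to the difference below. Thus
\begin{multline}\label{con}
\int_{G_u}(F(a)-U)_+-\int_B(F(a)-U_a)_+\\
=|\Sp|\int_a^1|F'|\Big[(1-s^n)\bar u+\frac n2(1-s^{n-1})\|u\|^2\Big]ds+\mathcal R .
\end{multline}

\smallskip
\emph{Step 5. The sign.} Replace $F'$ in \eqref{dir} and \eqref{con} by its Newtonian value from Lemma~\ref{lem:F}(b). By Lemma~\ref{lem:F}(a),(c) and dominated convergence, the error is $o(1)M^2|\bar u|$ as $\gamma\to0$, uniformly in $a$. For \eqref{con} this uses $1-s\leq1-a\leq CM$. Define
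\[
P=\int_a^1y\,s^{-n}ds,\qquad J=\int_0^\infty y^2s^{-n-2}ds .
\]
Since $y'=s^n\chi_{(a,1)}$, integration by parts gives
\[
n\int_0^\infty y^2s^{-n-1}ds=2\int_a^1y\,ds,\qquad J=\frac2d\int_a^1\frac ys\,ds\leq\frac23P .
\]
Moreover $P\geq\int_a^1yy'\,ds=M^2/(2|\Sp|^2)$. Combining \eqref{split}, \eqref{Qbound}, \eqref{dir} and \eqref{con} with these identities, we find
\[
\frac{I(\Sigma_a)-\D_a(G_u,U)}{(d-2)|\Sp|^2}\leq2P\bar u+n(P-J)\|u\|^2+J\|u\|_N^2+\mathcal R+o(1)C_\eta M^2|\bar u| .
\]
By \eqref{adm}, the first three terms add up to at most
\[
\Big(-2P+\frac65(P-J)+\frac94J\Big)|\bar u|\leq-\frac P{10}\,|\bar u| .
\]
Choosing the parameters in the stated order absorbs the errors.
\end{proof}

To reach the nearly spherical regime we use Szeg\H{o}'s argument \cite{Sz,PS}, with a density constraint added. It rests on a classical consequence of the Aleksandrov--Fenchel inequalities \cite[Chapter 7]{Sc}: a convex body in $\R^d$, $d\geq3$, satisfies
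\begin{equation}\label{per}
\Per(G)\leq|\Sp|\,(\tfrac12\diam G)^n,
\end{equation}
with equality only for balls.

\begin{lemma}\label{lem:szego}
Let $\lambda=d-2$ and $a\in[0,1]$. Let $\mu$ be a probability measure on a compact convex set $G$ with $\diam G\leq2$. If $a<1$, assume that $\mu$ has density at most $1/M$. If $I(\mu)\leq I(\nu_a)$, then $G$ is a ball of radius $1$.
\end{lemma}

\begin{proof}
Let $f(|x|)$ be the Newtonian potential of $\nu_a$. The function $f$ is constant on $[0,a]$ and strictly decreasing afterwards. Let $d_G$ be the signed distance to $\partial G$, negative inside $G$. The convex set $G^s=\{1+d_G\leq s\}$ has diameter at most $2s$. Test as in \eqref{dual} with $f(1+d_G)$. The coarea formula gives
\[
I(\mu)\geq2f(a)-\frac2M\int_a^1\big(f(a)-f(s)\big)\Per(G^s)\,ds-\frac1{(d-2)|\Sp|}\int_a^\infty f'(s)^2\Per(G^s)\,ds,
\]
where the middle term is omitted if $a=1$. For $G=\bar B$ the right side equals $I(\nu_a)$. By \eqref{per} it is strictly larger unless $G^s$ is a ball of radius $s$ for almost every $s>1$.
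\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ring} for $\lambda$ near $d-2$}]
Suppose that (G) fails for densities $\rho_k$, with $\lambda_k\uparrow d-2$ and $a_k\to a\in[0,1]$. Let $G_k$ be the convex hull of $\supp\rho_k$, with barycenter $0$. Along a subsequence, $G_k\to G$ in the Hausdorff distance and $\rho_k/M_k\to\mu$ weakly. By Lemma~\ref{lem:F}, the potentials of $\nu_{a_k}$ converge uniformly to the Newtonian potential of $\nu_a$. Lower semicontinuity then shows that Lemma~\ref{lem:szego} applies, so $G=\bar B$.

By convexity, $G_k=G_{u}$ for functions $u=u^{(k)}$ that tend to $0$ in $W^{1,\infty}$. For large $k$ they are $N$-admissible by Lemma~\ref{lem:transport}. By \eqref{per},
\[
1\geq\int(1+u)^{n-1}\sqrt{(1+u)^2+|\nabla u|^2}\,d\sigma\geq1+n\bar u+\tfrac13\|\nabla u\|^2 .
\]
Thus Lemma~\ref{lem:local} applies, and it forces $\bar u=0$. As before, $u=0$ and $\rho_k=\chi_{\Sigma_{a_k}}$, a contradiction.

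For (S), fix $a$ and let $u$ be $N'$-admissible, with $N'\geq N$ to be chosen. Write $u=u^\flat+u^\sharp$, where $u^\flat$ is the sum of the $u_\ell$ with $L_\ell\leq N'$, including the mean. Then
\[
\|\nabla u^\flat\|^2+N'\|u^\sharp\|^2\leq\tfrac94|\bar u|,\qquad\|u^\flat\|_{W^{1,\infty}}\leq C_{N'}\|u\|_\infty .
\]
For small $\|u\|_\infty$, Lemma~\ref{lem:local} applies to $u^\flat$ and $a'$, and yields a function $U$. Its construction shows that $(F(a')-U)_+$ is bounded and Lipschitz, with constants depending only on $d$, and is constant on $\partial G_{u^\flat}$. Since $u^\sharp$ is orthogonal to $1$ and $u^\flat$,
\begin{align*}
|\D_{a'}(G_u,U)-\D_{a'}(G_{u^\flat},U)|&\leq C\Big|\int(1+u^\flat)^nu^\sharp\,d\sigma\Big|+C\|u^\sharp\|^2\\
&\leq C\big(\|u^\flat\|_\infty+1/N'\big)|\bar u| .
\end{align*}
This is at most half the gain in Lemma~\ref{lem:local} if $N'$ is large, depending on $a$, and $\|u\|_\infty$ is then small.
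\end{proof}

\subsection{Broken symmetry for small mass}

The potential of $\sigma$ is superharmonic, so it is at least $I(\sigma)$ on $\bar B$. By positive definiteness,
\begin{equation}\label{equil}
I(\mu)\geq I(\sigma)\qquad\text{for every probability measure $\mu$ on }\bar B .
\end{equation}
A set of diameter $2$ need not fit into a unit ball, however.

\begin{proposition}\label{prop:break}
Let $d=3$ and $0<\lambda\leq0.06$, or let $d\geq4$ and $0<\lambda<d-3$. Then there is a probability measure $\mu$ with $\diam\supp\mu\leq2$ and $I(\mu)<I(\sigma)$.
\end{proposition}

\begin{proof}
Let $Y$ be a spherical harmonic of odd degree $\ell$ with $\|Y\|=1$. For small $\varepsilon$ define
\[
\delta(\theta)=\min_{\vartheta\in\Sp,\ \vartheta\cdot\theta>0}\big[\log(1+\varepsilon Y(\vartheta))-\log(\vartheta\cdot\theta)\big].
\]
Every point $x=e^{\delta(\theta)}\theta$ satisfies $x\cdot\vartheta\leq1+\varepsilon Y(\vartheta)$ for all $\vartheta\in\Sp$. Since $Y$ is odd, these points form a set of width at most $2$ in each direction, hence of diameter at most $2$. The minimum is attained at a unique nondegenerate point $\vartheta=\theta-\varepsilon\nabla Y(\theta)+O(\varepsilon^2)$. So $\delta$ is smooth in $(\varepsilon,\theta)$, and
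\[
\delta=\varepsilon Y-\tfrac12\varepsilon^2\big(Y^2+|\nabla Y|^2\big)+O(\varepsilon^3)\qquad\text{in }C^1(\Sp).
\]

Put $\alpha=\lambda/2$. For $t\in\R$, let $\tilde\mu$ be the image of $e^{\alpha\delta}(1+\varepsilon tY)\sigma$ under $\theta\mapsto e^{\delta(\theta)}\theta$. Its mass is
\[
1+\varepsilon^2\Big(-\frac\alpha2(1+L_\ell)+\frac{\alpha^2}2+\alpha t\Big)+O(\varepsilon^3).
\]
With $\delta'=\delta(\theta')$ we have
\begin{equation}\label{cyl}
|e^\delta\theta-e^{\delta'}\theta'|^2=e^{\delta+\delta'}\Big(|\theta-\theta'|^2+4\sinh^2\frac{\delta-\delta'}2\Big).
\end{equation}
Hence $I(\tilde\mu)/I(\sigma)=1+\varepsilon^2(t^2c_\ell-\alpha b_\ell)+O(\varepsilon^3)$, where
\[
b_\ell=\frac1{I(\sigma)}\iint\frac{(Y(\theta)-Y(\theta'))^2}{|\theta-\theta'|^{\lambda+2}}\,d\sigma\,d\sigma,\qquad
c_\ell=\frac{I(Y\sigma)}{I(\sigma)}=\prod_{j=0}^{\ell-1}\frac{\alpha+j}{n-\alpha+j}.
\]
The last identity is the Funk--Hecke formula for the Riesz kernel. Take $t=\alpha/c_\ell$, and let $\mu$ be $\tilde\mu$ divided by its mass. Then
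\begin{equation}\label{second}
\frac{I(\mu)}{I(\sigma)}=1-\alpha S_\ell\,\varepsilon^2+O(\varepsilon^3),\qquad S_\ell=\alpha+\frac\alpha{c_\ell}+b_\ell-1-L_\ell .
\end{equation}
It remains to find an odd $\ell$ with $S_\ell>0$. If $\lambda<d-3$, then $1/c_\ell$ grows like $\ell^{\,n-\lambda}$ with $n-\lambda>2$, so every large $\ell$ works.

Let $d=3$ and $\ell=3$. The variable $z=|\theta-\theta'|^2/4$ is uniformly distributed on $[0,1]$, and the third Legendre polynomial satisfies $1-P_3(1-2z)=12z-30z^2+20z^3$. Therefore
\[
b_3=(1-\alpha)\int_0^1z^{-\alpha}(6-15z+10z^2)\,dz=1+\frac{5(1+\alpha)}{(2-\alpha)(3-\alpha)} .
\]
Also $\alpha+\alpha/c_3=12-60\alpha/\big((1+\alpha)(2+\alpha)\big)$ and $L_3=12$. This gives
\[
S_3=\frac{5\,(2-67\alpha+64\alpha^2-11\alpha^3)}{(1+\alpha)(2+\alpha)(2-\alpha)(3-\alpha)} .
\]
The cubic decreases on $[0,0.03]$ and exceeds $0.04$ at $\alpha=0.03$.
\end{proof}

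\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Choose $p_1\in(2-d,0)$ so that $a_1=1$ in Proposition~\ref{prop:ring} for $-p_1<\lambda<d-2$. Let $\mu$ be a probability measure with $\diam\supp\mu\leq2$. Contract $\mu$ slightly, which changes $I$ by a factor close to $1$. Then mollify it, which does not increase $I$. The result is a bounded probability density $h$ whose support has diameter less than $2$. For small $M$ we have $Mh\leq1$, so (G) and \eqref{equil} give $I(h)\geq I(\nu_a)\geq I(\sigma)$. Hence $I(\mu)\geq I(\sigma)$.

The assertion for $0<\lambda\leq0.06$ follows from Proposition~\ref{prop:break} and \eqref{equil}. For the logarithmic kernel in $\R^3$, take $\ell=3$ and the image of $(1+12\varepsilon Y)\sigma$ under the same map. The kernel $-\log|\theta-\theta'|$ acts on $Y$ with eigenvalue $1/(2L_3)=1/24$, and $b_3=11/6$ at $\alpha=0$. By \eqref{cyl}, the logarithmic energy changes by
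\[
\Big(\frac{13}2-12+6-\frac{11}{12}\Big)\varepsilon^2+O(\varepsilon^3)=-\frac5{12}\,\varepsilon^2+O(\varepsilon^3).\qedhere
\]
\end{proof}

\section{The Regime of Large $q$}\label{sec:large}

Fix $a\in(0,1)$. On a ring of mass $M$ whose outer radius is slightly less than $1$, the term $\kappa A_q$ tends to zero. Therefore
\begin{equation}\label{limsup}
\limsup_{q\to\infty}\ \min\,(I+\kappa A_q)\leq I(\Sigma_a).
\end{equation}
A ball of mass $M$ fits into $B$, so its repulsive energy exceeds $I(\Sigma_a)$. Thus for every $m<m_\infty$ and large $q$, the solutions given by Theorem~\ref{main}(i) are not balls. We now describe them when (G) holds.

\begin{lemma}\label{lem:structure}
Assume \textup{(G)}, and let $a<b<1$. Let $\Omega_k$ minimize \eqref{scaled} with mass $M$ and exponent $q=q_k\to\infty$. After translations and along a subsequence,
\[
\Omega_k=G_k\setminus H_k,\qquad H_k\subset B_b ,
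\]
where $G_k$ has barycenter $0$ and has the form $G_u$ with $\|u\|_\infty\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diam} we may assume that the $\Omega_k$ lie in a fixed ball and that $\chi_{\Omega_k}\to\rho$ weakly. By \eqref{limsup}, $I(\rho)\leq I(\Sigma_a)$ and $A_q(\Omega_k)\leq Cq$. The latter bound forces $\diam\supp\rho\leq2$. By (G) we may assume $\rho=\chi_{\Sigma_a}$, and then the convergence holds in $L^1$.

By Proposition~\ref{prop:flat} we may take $\Omega_k=\{\varphi_k<\Lambda_k\}$, where
\[
\varphi_k=V_k+\kappa\Theta_k^{\,q},\qquad V_k=|\cdot|^{-\lambda}*\chi_{\Omega_k},\qquad\Theta_k(x)=\frac12\Big(\int_{\Omega_k}|x-y|^qdy\Big)^{1/q}.
\]
The $L^1$ convergence gives $V_k\to U_a$ in $C^1$ and $\liminf\Lambda_k\geq F(a)$. It also gives $\Theta_k(x)\geq\frac12(1+|x|)-o(1)$ locally uniformly. Each $\Theta_k$ is convex, with Lipschitz constant at most $\frac12+o(1)$. Since $\int_{\Omega_k}\Theta_k^q\leq Cq$, it follows that $\Theta_k\leq1+o(1)$ on $\Sigma_a$, and hence on $B$.

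Suppose that, for some $\varepsilon>0$ and infinitely many $k$, the set $\Omega_k$ contains a point of norm at least $1+\varepsilon$. Then $\Lambda_k\geq\kappa(1+\varepsilon/3)^q$ for large such $k$. On $B$ we have $\varphi_k\leq C+\kappa(1+o(1))^q$. Hence $B\subset\Omega_k$, which contradicts $M<\omega_d$. Thus $\Omega_k\subset B_{1+o(1)}$, and $\Theta_k\to\frac12(1+|x|)$ locally uniformly. By convexity, the gradients converge locally uniformly away from the origin.

On $\{b\leq|x|\leq2\}$ we have $V_k\leq\Lambda_k-c$, because $F(b)<F(a)$. At any point of this region where $\varphi_k=\Lambda_k$, we therefore have $\kappa\Theta_k^q\geq c$, and
\[
\partial_r\varphi_k=\partial_rV_k+q\,\kappa\Theta_k^q\,\frac{\partial_r\Theta_k}{\Theta_k}\geq c'q-C>0 .
\]
For any fixed $\varepsilon>0$ and large $k$, we have $\varphi_k<\Lambda_k$ on $\{b\leq|x|\leq1-\varepsilon\}$ and $\varphi_k\geq\Lambda_k$ on $\{|x|\geq1+\varepsilon\}$. So each ray meets $\{\varphi_k=\Lambda_k\}$ exactly once in the region, transversally, and at radius $1+o(1)$. This shows that $\Omega_k\cup B_b$ has the required form.

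The argument works for every $b>a$, so the cavity lies in $B_{a+o(1)}$. The barycenter of $\Omega_k\cup B_b$ tends to $0$. Translate it to the origin, and apply the same argument to the translated sequence.
\end{proof}

We shall compare $\Omega_k$ with the ring whose outer ball has the same attractive energy as $G_k$. Matching the attractive energy instead of the volume turns the deficit of the attraction into extra room for the repulsion.

\begin{proof}[\textbf{Proof of Theorem \ref{main}(ii)}]
Let $m_1=(1-a_1^d)\,m_\infty$, with $a_1$ as in Proposition~\ref{prop:ring}. Then $m_1=0$ for $p<p_1$. Fix $a<a_1$ and a sequence as in Lemma~\ref{lem:structure}. We show that its members are rings for large $k$. Since the original sequence was arbitrary, all minimizers are then rings for large $q$.

Define $R_k$ by $A_q(B_{R_k})=A_q(G_k)$. By monotonicity of $A_q$ under inclusion, $R_k\to1$. Dilate by $1/R_k$, enlarge $b$ slightly, and drop the index. We obtain a set $\Omega=G_u\setminus H$ with
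\[
A_q(G_u)=A_q(B),\qquad\|u\|_\infty\to0,\qquad H\subset B_b,\qquad|\Omega|=|\Sigma_{a'}|,\qquad a'\to a .
\]
It minimizes $I+\kappa'A_q$ at its mass, where $\kappa'=\kappa R_k^{q+\lambda}$ satisfies $(\kappa')^{1/q}\to1$. Write $\Sigma=\Sigma_{a'}$, let $F$ be the profile of $U_{a'}$, and put
\[
g=\chi_{G_u}-\chi_B,\qquad h=\chi_H-\chi_{B_{a'}},\qquad f=g-h=\chi_\Omega-\chi_\Sigma,\qquad Z=I(\Omega)-I(\Sigma).
\]

\smallskip
\emph{The repulsion.} By Lemma~\ref{lem:transport}, $u$ is $N$-admissible for the $N$ in (S). Hence $Z\geq c|\bar u|$. For any radial $C^1$ function $\psi$, Taylor's formula and \eqref{adm} give
\begin{equation}\label{radial}
\Big|\int\psi g\Big|\leq C\|\psi\|_{C^1}\big(|\bar u|+\|u\|^2\big)\leq C\|\psi\|_{C^1}|\bar u| .
\end{equation}
Since $\int f=0$ and $F$ is decreasing,
\[
Z=I(f)+2\int\big(U_{a'}-F(a')\big)g+2\int\big|U_{a'}-F(a')\big|\,|h| .
\]
By Lemma~\ref{lem:F}(a), $|U_{a'}(x)-F(a')|\geq c\,||x|-a'|$ on $B$. The kernel $|\theta-\theta'|^{-\lambda}$ is integrable on $\Sp$, so Schur's test gives $I(g)\leq C\|u\|^2$. Also $I(h)\leq2I(f)+2I(g)$. With \eqref{radial} and $Z\geq c|\bar u|$, these facts yield
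\begin{equation}\label{coercive}
|\bar u|+I(f)+I(g)+I(h)+\int\big||x|-a'\big|\,|h|\,dx\leq CZ .
\end{equation}

\smallskip
\emph{The attraction.} Since $A_q(G_u)=A_q(B)$,
\[
A_q(\Omega)-A_q(\Sigma)=-2A_q(g,B_{a'})-2A_q(h,\Sigma)-2A_q(g,h)+A_q(h).
\]
Each term on the right involves only distances at most $1+b+o(1)<2$. We may therefore replace $\kappa'(|z|/2)^q$ in these terms by its product $W$ with a fixed radial cutoff that is compactly supported in $B_2$. Then $\|W\|_{C^d}\to0$, so $|\widehat W(\xi)|\leq o(1)|\xi|^{\lambda-d}$. This gives
\[
\kappa'|A_q(g,h)|+\kappa'|A_q(h)|\leq o(1)\big(I(g)+I(h)\big).
\]
The functions $W*\chi_{B_{a'}}$ and $W*\chi_\Sigma$ are radial and tend to $0$ in $C^1$. By \eqref{radial} and $\int h=\int g=O(|\bar u|)$,
\[
\kappa'|A_q(g,B_{a'})|+\kappa'|A_q(h,\Sigma)|\leq o(1)\Big(|\bar u|+\int\big||x|-a'\big|\,|h|\,dx\Big).
\]
By \eqref{coercive}, the total energy of $\Omega$ exceeds that of $\Sigma$ by at least $(1-o(1))Z$. Minimality forces $Z=0$. Then $I(f)=0$, and $\Omega=\Sigma$.

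\smallskip
\emph{Uniqueness.} Return to the normalization \eqref{scaled}, and let $\Omega$ and $\Omega'$ be concentric minimizing rings. Their radii tend to $a$ and $1$ as $q\to\infty$. Write $f=\chi_\Omega-\chi_{\Omega'}=g-h$, where $g$ and $h$ are the differences of the outer and of the inner balls. Each has one sign, and $\int g=\int h=:t$. Hence
\[
\kappa A_q(f)\geq-2\kappa A_q(g,h)\geq-o(1)t^2 .
\]
Testing $f$ against a fixed function in $C_c^\infty$ that equals $1$ near $\Sp$ and $0$ on $B_b$ gives $I(f)\geq ct^2$. By \eqref{EL} for $\Omega'$, the part of the energy difference that is linear in $f$ is nonnegative. Thus $0\geq(c-o(1))t^2$. So $t=0$ for large $q$, and $\Omega=\Omega'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}(iii)}]
Contract and mollify the measure of Proposition~\ref{prop:break}. This gives a bounded probability density $h$ with $\diam\supp h<2$ and $I(h)<I(\sigma)$. Fix $M\leq1/\|h\|_\infty$. Then $Mh$ competes in the relaxed problem, and its energy tends to $M^2I(h)$ as $q\to\infty$. Minimizing sets exist for large $q$ by part (i).

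Suppose that there are minimizers $\Omega_k$, radial about the origin, with $q_k\to\infty$. Let $\mu_k=\chi_{\Omega_k}/M$. Then $\limsup I(\mu_k)\leq I(h)$ and $A_{q_k}(\mu_k)\leq Cq_k$. Radial symmetry gives, for each $\varepsilon>0$,
\[
A_{q_k}(\mu_k)\geq c_\varepsilon\,(1+\varepsilon/2)^{q_k}\,\mu_k\big(\{|x|\geq1+\varepsilon\}\big)^2 .
\]
Hence a subsequence converges weakly to a probability measure on $\bar B$. Its repulsive energy is at most $I(h)<I(\sigma)$, contrary to \eqref{equil}.
\end{proof}

\begin{remark}[The role of dimension three]
The instability in $\R^3$ has no analogue for $d\geq4$ and $\lambda\geq d-3$. For such $\lambda$, the product formula for $c_\ell$ gives $\alpha+\alpha/c_\ell\leq n+2(L_\ell-n)/n$. The normalized Gegenbauer polynomials satisfy $1-P_\ell(t)\leq(L_\ell/n)(1-t)$, which gives $b_\ell\leq L_\ell/n$. Hence in \eqref{second}
\[
S_\ell\leq(L_\ell-n)\Big(\frac3{d-1}-1\Big)\leq0 .
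\]
This suggests that for $d\geq4$ one may take $m_1=0$ for all $p\in(2-d,3-d]$. We have not proved this. Nor do our arguments identify the non-radial minimizers in Theorem~\ref{main}(iii).
\end{remark}

\end{document}
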